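\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{enumitem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\let\Re\relax
\let\Im\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Equilateral triangles in convex position]{A Sharp Bound for Equilateral Triangles Spanned by Points in Convex Position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that $n$ points in strictly convex position in the plane span at most $n$ equilateral triangles, all sizes counted together. This is asymptotically optimal: we construct such sets spanning $n-O(n^{2/3})$ equilateral triangles. The upper bound proves a conjecture of Pach and Pinchasi, and it extends to a linear bound for the similar copies of an arbitrary triangle.
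\end{abstract}

\maketitle

\section{Introduction}

Erd\H{o}s and Purdy \cite{EP} asked how many equilateral triangles can have their vertices in a set of $n$ points in the plane. For unrestricted sets the answer is of order $n^2$, and a round piece of the triangular lattice gives a quadratic lower bound; see \cite{AF,AFKK}, and see \cite{BMP,BP} for surveys of problems on repeated patterns.

Lattice examples disappear once the points are required to be in \textit{strictly convex position}, meaning that every point is a vertex of the convex hull. One then expects far fewer repetitions, but linear bounds have been hard to obtain. F\"uredi's bound for unit distances in a convex polygon \cite{F} and Tiwary's bound for convex subsets of the Minkowski sum of two convex polygons \cite{T} are both $O(n\log n)$, and Skomra and Thomass\'e \cite{ST} showed that the logarithm in the second is necessary. For equilateral triangles of one fixed size, Pach and Pinchasi \cite{PP} found the exact answer.

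\begin{theorem}[Pach \& Pinchasi, 2003]\label{thm:unit}
The largest number of unit equilateral triangles spanned by $n$ points in strictly convex position is $\lfloor 2(n-1)/3\rfloor$.
\end{theorem}

Write $t(n)$ for the corresponding maximum when the triangles may have any sizes. Pach and Pinchasi conjectured that $t(n)\le n$; see \cite{PP,BP}. We know of no linear upper bound for $t(n)$ in the literature. We prove the conjecture, and we show that the constant $2/3$ of Theorem \ref{thm:unit} rises all the way to $1$.

\begin{theorem}\label{thm:main}
For $n\ge 3$ we have
\begin{equation*}
n-O(n^{2/3})\le t(n)\le n.
\end{equation*}
\end{theorem}

The upper bound is a case of a statement about all triangles. Call an ordered triple of points a \textit{copy} of $(A_1,A_2,A_3)$ if it lists, counterclockwise, the vertices of a triangle whose angles are $A_1,A_2,A_3$ in this order.

\begin{theorem}\label{thm:general}
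Let $A_1,A_2,A_3$ be positive numbers with sum $\pi$. A set of $n$ points in strictly convex position contains at most $3n$ copies of $(A_1,A_2,A_3)$.
\end{theorem}

An equilateral triangle gives three copies of $(\pi/3,\pi/3,\pi/3)$. So Theorem \ref{thm:general} implies $t(n)\le n$, and the lower bound in Theorem \ref{thm:main} shows that the constant $3$ cannot be lowered for all shapes at once.

Our proof of Theorem \ref{thm:general} has some resemblance to the method that Cohen \cite{C} introduced for complex Sylvester--Gallai configurations on concurrent lines. He observed that $\CC$ need not be an ordered field for an extremal argument to work: it is enough to order by real part, after a rotation, because this respects addition. He then keeps the extreme element of each class, injects the objects to be counted into a structure on these elements, and excludes cycles. The operation behind similar triangles is multiplication, and we order the chords of the polygon by direction, that is, by the imaginary parts of their \textit{logarithms}. This singles out a last copy at each vertex. A copy that is last at none of its vertices produces a cycle of strict inequalities, so the copies inject into the vertices, once for each of the three roles a vertex can play. Our cycle has length three, and we do not need the Green's identity with which Cohen excludes long cycles. Orderings were applied to unrestricted pattern counting, in a different way, in \cite{AFKK}.

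Theorem \ref{thm:general} also determines the order of magnitude of the number of shapes in a convex polygon.

\begin{corollary}\label{cor:shapes}
Any $n$ points in strictly convex position span at least $(n-1)(n-2)/36$ pairwise dissimilar triangles.
\end{corollary}
\begin{proof}
A triangle with angles $A_1,A_2,A_3$ gives a copy of $(A_1,A_2,A_3)$ or of $(A_1,A_3,A_2)$. Hence each similarity class contains at most $6n$ of the $\binom n3$ triangles.
\end{proof}

For comparison, the regular $n$-gon spans about $n^2/12$ similarity classes, one for each partition of $n$ into three parts.

\section{Proof of the theorems}

\subsection{Simplest case: two rows of the lattice}\label{sec:strip}
Both halves of Theorem \ref{thm:main} are visible in one degenerate example. Identify the plane with $\CC$, and let
\begin{equation*}
z_j=j-(-1)^j\,\frac{\sqrt3}{2}\,i,\qquad 0\le j\le n-1.
\end{equation*}
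These points alternate between two horizontal lines, and they span the $n-2$ equilateral triangles $z_jz_{j+1}z_{j+2}$. At each point, sweep counterclockwise through the strip between the lines and record the last triangle met. The triangle $z_jz_{j+1}z_{j+2}$ is recorded at $z_{j+2}$ if $j$ is even and at $z_j$ if $j$ is odd. So every triangle is recorded somewhere, and each point records only one. In \S\ref{sec:upper} we prove that the same happens in every strictly convex polygon.

The example is not strictly convex, and it cannot be bent, since consecutive triangles share a side. In \S\ref{sec:lower} we replace each $z_j$ by a tiny arc carrying many points, and let neighbouring triangles use different points of these arcs. This frees the strip enough to make it strictly convex.

\subsection{Proof of Theorem \ref{thm:general}}\label{sec:upper}

\subsubsection*{Proof setup}
List the points counterclockwise as $p_a$, $a\in\ZZ$, with $p_{a+n}=p_a$. Let $\Gamma:\RR\to\CC$ run along the boundary of the polygon, linearly between the values $\Gamma(a)=p_a$. The function $\Gamma(t)-\Gamma(s)$ has no zero on the simply connected region $s<t<s+n$, so it has a continuous logarithm there, which we fix. A \textit{chord} is a pair of integers $(a,b)$ with $a<b<a+n$. We order chords by the real number
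\begin{equation*}
\theta(a,b)=\Re\bigl(-i\log(p_b-p_a)\bigr).
\end{equation*}
Thus $\theta(a,b)$ is the direction of $p_b-p_a$, lifted from the circle to the real line.

\begin{lemma}\label{lem:theta}
The function $\theta$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{it:angles} Let $a<b<c<a+n$, and let $\alpha,\beta,\gamma$ be the angles of the triangle $p_ap_bp_c$ at $p_a,p_b,p_c$. Then
\begin{equation*}
\theta(a,c)=\theta(a,b)+\alpha,\qquad \theta(b,c)=\theta(a,c)+\gamma,
\end{equation*}
and so $\theta(b,c)=\theta(a,b)+\pi-\beta$.
\item\label{it:mono} If $(a,b)$ and $(a',b')$ are different chords with $a\le a'$ and $b\le b'<a+n$, then
\begin{equation*}
0<\theta(a',b')-\theta(a,b)<2\pi.
\end{equation*}
\end{enumerate}
\end{lemma}
\begin{proof}
The triangle in \ref{it:angles} is nondegenerate and counterclockwise. As $t$ goes from $b$ to $c$, convexity keeps $\Gamma(t)$ inside the angle $p_bp_ap_c$, and it passes from the first side of this angle to the second. So the argument of $\Gamma(t)-p_a$ gains exactly $\alpha$. Likewise the argument of $p_c-\Gamma(s)$ gains exactly $\gamma$ as $s$ goes from $a$ to $b$.

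For \ref{it:mono}, go from $(a,b)$ to $(a,b')$ and then to $(a',b')$. By \ref{it:angles}, each step is either trivial or adds a number in $(0,\pi)$, and at least one step is not trivial.
\end{proof}

\subsubsection*{Ordering the copies at a vertex}
Extend the angles periodically by $A_{r+3}=A_r$. We record a copy as an increasing sequence of integers $u=(u_r)_{r\in\ZZ}$ with $u_{r+3}=u_r+n$, such that the triangle $p_{u_1}p_{u_2}p_{u_3}$ has angle $A_r$ at $p_{u_r}$ for every $r$. Two such sequences record the same copy exactly when they differ by a constant multiple of $n$. Lemma \ref{lem:theta}\ref{it:angles} gives
\begin{equation}\label{eq:turn}
\theta(u_{r+1},u_{r+2})=\theta(u_r,u_{r+1})+\pi-A_{r+1}.
\end{equation}
Hence, for two such sequences $u$ and $v$, the difference
\begin{equation*}
\psi(u,v)=\theta(v_r,v_{r+1})-\theta(u_r,u_{r+1})
\end{equation*}
does not depend on $r$. It is the angle through which $v$ is rotated relative to $u$.

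\begin{definition}
We say that $v$ \textit{follows $u$ at $r$} if $v_r=u_r$ and $\psi(u,v)>0$. We say that $u$ is \textit{last at $r$} if no $v$ follows it at $r$.
\end{definition}

If $v_r=u_r$ and $\psi(u,v)=0$, then $v_{r+1}=u_{r+1}$ by Lemma \ref{lem:theta}\ref{it:mono}, and then $v=u$, since two vertices of a copy determine the third. So for each $r$ and each point $p$, at most one copy has $p$ as its $r$th vertex and is last at $r$.

\begin{lemma}\label{lem:follow}
If $v$ follows $u$ at $r$, then $v_{r+1}>u_{r+1}$, $v_{r+2}>u_{r+2}$, and
\begin{equation*}
\theta(u_{r+2},v_{r+2})=\theta(u_{r+1},v_{r+1})+A_r.
\end{equation*}
\end{lemma}
\begin{proof}
We may take $r=1$. We have $\theta(u_1,v_2)>\theta(u_1,u_2)$, and adding $A_1$ to both sides gives $\theta(u_1,v_3)>\theta(u_1,u_3)$. Thus $v_2>u_2$ and $v_3>u_3$.

The two triangles are directly similar and share their first vertex. So there is a complex number $\mu$ of argument $A_1$ with
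\begin{equation*}
p_{u_3}-p_{u_1}=\mu\,(p_{u_2}-p_{u_1}),\qquad p_{v_3}-p_{u_1}=\mu\,(p_{v_2}-p_{u_1}).
\end{equation*}
Subtracting, $p_{v_3}-p_{u_3}=\mu\,(p_{v_2}-p_{u_2})$. This proves the identity modulo $2\pi$. Since $v_3<v_4=u_1+n<u_2+n$, Lemma \ref{lem:theta}\ref{it:mono} places $\theta(u_3,v_3)-\theta(u_2,v_2)$ in $(0,2\pi)$, so this difference equals $A_1$.
\end{proof}

\subsubsection*{Every copy is last at some vertex}
The next lemma is the heart of the proof. It compares the rotations available at two consecutive vertices of a copy.

\begin{lemma}\label{lem:compare}
If $v$ follows $u$ at $r$ and $w$ follows $u$ at $r+1$, then
\begin{equation*}
\psi(u,v)<\psi(u,w).
\end{equation*}
\end{lemma}
\begin{proof}
Again take $r=1$. By Lemma \ref{lem:follow},
\begin{equation*}
u_2<v_2,\qquad u_3<v_3<v_4=u_4,\qquad u_3<w_3,\qquad u_4<w_4<w_5=u_2+n.
\end{equation*}
All the indices used below therefore lie in $[u_2,u_2+n)$, and the restriction $b'<a+n$ in Lemma \ref{lem:theta}\ref{it:mono} always holds. We compute
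\begin{align*}
\theta(u_3,v_3)&=\theta(u_2,v_2)+A_1 &&\text{by Lemma \ref{lem:follow} for $v$}\\
&<\theta(v_2,v_3)+A_1 &&\text{by Lemma \ref{lem:theta}\ref{it:mono}}\\
&=\theta(v_3,v_4)-A_2 &&\text{by \eqref{eq:turn}, as $\pi-A_3=A_1+A_2$}\\
&<\theta(u_4,w_4)-A_2 &&\text{by Lemma \ref{lem:theta}\ref{it:mono}, as $v_4=u_4$}\\
&=\theta(u_3,w_3) &&\text{by Lemma \ref{lem:follow} for $w$.}
\end{align*}
It follows that $v_3<w_3$. Also $v_4=u_4<w_4$, so Lemma \ref{lem:theta}\ref{it:mono} gives $\theta(v_3,v_4)<\theta(w_3,w_4)$. Subtracting $\theta(u_3,u_4)$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:last}
Every copy is last at some $r\in\{1,2,3\}$.
\end{lemma}
\begin{proof}
Otherwise some $u$ is followed by $v^{(1)},v^{(2)},v^{(3)}$ at $1,2,3$ respectively. By periodicity $v^{(1)}$ also follows $u$ at $4$. Three applications of Lemma \ref{lem:compare} give the impossible cycle
\begin{equation*}
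\psi(u,v^{(1)})<\psi(u,v^{(2)})<\psi(u,v^{(3)})<\psi(u,v^{(1)}).\qedhere
\end{equation*}
\end{proof}

Assign to each copy $u$ a pair $(r,p_{u_r})$, where $r\in\{1,2,3\}$ and $u$ is last at $r$. There are $3n$ possible pairs, and we have seen that none is assigned twice. This proves Theorem \ref{thm:general}, and with it the upper bound in Theorem \ref{thm:main}.

\begin{remark}
Lemma \ref{lem:last} applies to any three vertices of a larger pattern. A regular $k$-gon spanned by the set is therefore last, among the regular $k$-gons through that vertex, at all but at most two of its vertices. So the set spans at most $n/(k-2)$ regular $k$-gons.
\end{remark}

\subsection{Proof of the lower bound in Theorem \ref{thm:main}}\label{sec:lower}

\subsubsection*{Construction setup}
Fix integers $J\ge2$ and $k\ge1$. We will construct $(J+1)k$ points in strictly convex position spanning at least $(J-1)k-112J^2$ equilateral triangles. The construction depends on a small parameter $h>0$. Until the final count, implied constants may depend on $J$ and $k$, but not on $h$.

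Let $\zeta=\frac12+\frac{\sqrt3}{2}i$. Since $\bar\zeta+\zeta=1$, any two distinct points $p,q$ form an equilateral triangle with $\bar\zeta p+\zeta q$. It is convenient to reflect the upper row of \S\ref{sec:strip} onto the lower one. Thus we put $\ell_j=j-\frac{\sqrt3}{2}i$, and the triangles of the strip are expressed by
\begin{equation}\label{eq:ell}
\bar\zeta\,\ell_j+\zeta\,\ell_{j+2}=\overline{\ell_{j+1}}.
\end{equation}

We next choose the first-order displacement of each $\ell_j$. Put $\varepsilon=1/J$ and
\begin{equation*}
D_j=\bigl\lceil 10J^2\exp(\varepsilon j)\bigr\rceil,\qquad 0\le j\le J.
\end{equation*}
Define integers $H_j$ by $H_0=0$ and $H_{j+1}=H_j-D_j-D_{j+1}$, and let
\begin{equation*}
\xi_j=H_j+i\sqrt3\,D_j,\qquad s_j=2(D_{j+2}-D_j),
\end{equation*}
the latter for $0\le j\le J-2$.

\begin{lemma}\label{lem:numbers}
We have $D_j\le 28J^2$ for all $j$. For $0\le j\le J-2$,
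\begin{enumerate}[label=(\alph*)]
\item\label{it:interlace} $\varepsilon D_j<\frac12(D_{j+2}-D_j)<\varepsilon D_{j+2}$;
\item\label{it:defect} $\bar\zeta\,\xi_j+\zeta\,\xi_{j+2}=\overline{\xi_{j+1}}-s_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $d_j=10J^2\exp(\varepsilon j)$, so that $d_j\le D_j<d_j+1$ and $\varepsilon^2d_j\ge10$. The first claim holds because $10eJ^2+1\le28J^2$ for $J\ge 2$. As $\varepsilon\le 1/2$, we have $\exp(2\varepsilon)-1\ge2\varepsilon+2\varepsilon^2$ and $1-\exp(-2\varepsilon)\le2\varepsilon-\varepsilon^2$. Therefore
\begin{align*}
D_{j+2}-D_j&>d_{j+2}-d_j-1\ge2\varepsilon d_j+19>2\varepsilon D_j,\\
D_{j+2}-D_j&<d_{j+2}-d_j+1\le2\varepsilon d_{j+2}-9<2\varepsilon D_{j+2},
\end{align*}
which is \ref{it:interlace}. For \ref{it:defect}, the imaginary part of $\bar\zeta\xi_j+\zeta\xi_{j+2}-\overline{\xi_{j+1}}$ is
\begin{equation*}
\tfrac{\sqrt3}{2}\bigl(H_{j+2}-H_j+D_j+2D_{j+1}+D_{j+2}\bigr)=0,
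\end{equation*}
and its real part is
\begin{equation*}
\tfrac12(H_j-2H_{j+1}+H_{j+2})+\tfrac32(D_j-D_{j+2})=2(D_j-D_{j+2}).\qedhere
\end{equation*}
\end{proof}

Part \ref{it:defect} says that moving each $\ell_j$ by $h\xi_j$ spoils \eqref{eq:ell} only by a horizontal error, which is an \textit{integer} multiple of $h$. If the points on each arc are spaced about $h$ apart, we can absorb this error by using another point of the same arc.

\subsubsection*{The arcs}
In what follows $t$ is a real variable. Let $\phi(t)=t+\varepsilon t^2/2$, and set
\begin{equation*}
y_j(t)=\ell_j+\phi(t)+h\bigl(\xi_j\,\phi'(t)-30\,t^2\ell_j\bigr).
\end{equation*}
Put $x_0=y_0$ and $x_1=y_1$, and define $x_2,\dots,x_J$ successively by the exact relation
\begin{equation}\label{eq:rec}
\bar\zeta\,x_j(t)+\zeta\,x_{j+2}(t)=\overline{x_{j+1}(t-hs_j)},\qquad 0\le j\le J-2.
\end{equation}
Each $x_j$ is a polynomial in $t$ of degree at most two.

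\begin{lemma}\label{lem:approx}
The coefficients of $x_j-y_j$ are $O(h^2)$.
\end{lemma}
\begin{proof}
By \eqref{eq:ell} and Lemma \ref{lem:numbers}\ref{it:defect},
\begin{equation*}
\bar\zeta\,y_j(t)+\zeta\,y_{j+2}(t)=\overline{\ell_{j+1}}+\phi(t)-hs_j\phi'(t)+h\bigl(\overline{\xi_{j+1}}\,\phi'(t)-30\,t^2\,\overline{\ell_{j+1}}\bigr).
\end{equation*}
Expanding in powers of $h$ shows that this differs from $\overline{y_{j+1}(t-hs_j)}$ by a polynomial in $t$ with coefficients $O(h^2)$. Subtract \eqref{eq:rec} and use induction on $j$.
\end{proof}

Our point set is $P=X_0\cup\overline{X_1}$, where the bar denotes reflection in the real axis and
\begin{equation*}
X_e=\{x_j(mh)\ :\ 0\le j\le J,\ j\equiv e \pmod 2,\ 1\le m\le k\}.
\end{equation*}

\subsubsection*{The set $P$ is strictly convex}

\begin{lemma}\label{lem:convex}
For all sufficiently small $h$, the set $P$ consists of $(J+1)k$ points in strictly convex position.
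\end{lemma}
\begin{proof}
Lemma \ref{lem:approx} gives, uniformly for $0\le t\le kh$,
\begin{align*}
x_j(t)&=\ell_j+t+h\xi_j+O(h^2),\\
x_j'(t)&=1+\varepsilon t+h\varepsilon\xi_j+O(h^2),\\
x_j''(t)&=\varepsilon-60\,h\,\ell_j+O(h^2).
\end{align*}
So $\Re x_j'>0$, and the $j$th arc is the graph of a function whose slope everywhere is
\begin{equation}\label{eq:slope1}
\sqrt3\,h\cdot\varepsilon D_j+O(h^2).
\end{equation}
This function is strictly convex, because $\varepsilon^2D_j\le 28$ and
\begin{equation*}
\Re x_j'\,\Im x_j''-\Im x_j'\,\Re x_j''=\sqrt3\,h\,(30-\varepsilon^2D_j)+O(h^2).
\end{equation*}
The points of the $j$th arc have real part $j+O(h)$ and imaginary part $-\frac{\sqrt3}{2}+\sqrt3\,hD_j+O(h^2)$. Hence any segment from the $j$th arc to the $(j+2)$nd has slope
\begin{equation}\label{eq:slope2}
\sqrt3\,h\cdot\tfrac12(D_{j+2}-D_j)+O(h^2).
\end{equation}

Now list the points of $X_e$ by increasing real part, and join consecutive points. Within an arc, the slopes of these segments increase strictly. By \eqref{eq:slope1}, \eqref{eq:slope2} and Lemma \ref{lem:numbers}\ref{it:interlace}, the segment joining two successive arcs is steeper than all segments of the first arc and less steep than all segments of the second. So the slopes increase strictly along the whole list, and all of them are $O(h)$.

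Consequently, through each point of $X_0$ there is a line of slope $O(h)$ having the rest of $X_0$ strictly above it. The points of $\overline{X_1}$ are also strictly above this line, since they have bounded real part and imaginary part $\frac{\sqrt3}{2}+O(h)$. Thus every point of $X_0$ is a vertex of the convex hull of $P$. The reflected argument applies to $\overline{X_1}$.
\end{proof}

\subsubsection*{Counting the triangles}
Let $0\le j\le J-2$ and $s_j<m\le k$. By \eqref{eq:rec}, the points
\begin{equation*}
x_j(mh),\qquad x_{j+2}(mh),\qquad \overline{x_{j+1}\bigl((m-s_j)h\bigr)}
\end{equation*}
form an equilateral triangle. As $s_j$ is a positive integer, this triangle has its vertices in $P$ when $j$ is even, and its reflection does when $j$ is odd. Different pairs $(j,m)$ give different triangles. Since
\begin{equation*}
\sum_{j=0}^{J-2}s_j=2(D_J+D_{J-1}-D_1-D_0)\le112J^2,
\end{equation*}
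we obtain at least $(J-1)k-112J^2$ triangles, as promised.

Finally, for $n\ge 8$ take $J=\lfloor n^{1/3}\rfloor$ and $k=\lfloor n/(J+1)\rfloor$. Then $n-J\le(J+1)k\le n$. We bring the number of points up to $n$ by repeatedly adding a point just outside the midpoint of a side of the hull, which preserves strict convexity. Therefore
\begin{equation*}
t(n)\ge n-J-2k-112J^2=n-O(n^{2/3}),
\end{equation*}
with an absolute implied constant. This completes the proof of Theorem \ref{thm:main}.

\begin{remark}
The construction loses triangles in two places: about $2k$ at the ends of the strip, and about $s_j$ at the ends of the $j$th arc. Strict convexity makes the integers $s_j$ increase within each parity class, so the second loss is at least of order $J^2$. Balancing $k$ against $J^2$ is the source of the exponent $2/3$.
\end{remark}

\section{Conclusion}
Theorem \ref{thm:main} determines $t(n)$ asymptotically, but not exactly. The upper bound uses convexity only through the order of the chords, and it gives no lower bound on $n-t(n)$ beyond zero. To come close to $n$, almost every triangle must be last at exactly one vertex. This is a rigid requirement, and we expect that the loss in our construction cannot be avoided.

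\begin{conjecture}
There is a constant $c>0$ such that $t(n)\le n-cn^{2/3}$.
\end{conjecture}

For other shapes we have not determined the best constant in Theorem \ref{thm:general}. If the angles are rational multiples of $\pi$, a regular polygon with a suitable number $n$ of vertices contains $n$ copies. Reaching $3n-o(n)$ in the equilateral case depended on the fact that each triangle is counted three times while imposing only one complex linear equation on the points. Other shapes do not have this advantage.

\begin{conjecture}
For every $(A_1,A_2,A_3)\ne(\pi/3,\pi/3,\pi/3)$ there is a constant $C<3$ such that $n$ points in strictly convex position contain at most $Cn$ copies of $(A_1,A_2,A_3)$.
\end{conjecture}

Both conjectures seem to call for an obstruction to long cycles of triangles, as opposed to the three-step cycle of Lemma \ref{lem:last}. The use of Green's identity in \cite{C} is a natural model for such an argument.

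\begin{thebibliography}{99}

\bibitem{AF}
B. M. \'Abrego and S. Fern\'andez-Merchant, \textit{On the maximum number of equilateral triangles, I}, Discrete Comput. Geom. \textbf{23} (2000), 129--135.

\bibitem{AFKK}
B. M. \'Abrego, S. Fern\'andez-Merchant, D. J. Katz, and L. Kolesnikov, \textit{On the number of similar instances of a pattern in a finite set}, arXiv:1501.00076.

\bibitem{BMP}
P. Brass, W. Moser, and J. Pach, \textit{Research Problems in Discrete Geometry}, Springer, New York, 2005.

\bibitem{BP}
P. Brass and J. Pach, \textit{Problems and results on geometric patterns}, in Graph Theory and Combinatorial Optimization, Springer, New York, 2005, 17--36.

\bibitem{C}
A. Cohen, \textit{A Sylvester--Gallai result for concurrent lines in the complex plane}, arXiv:2007.03601.

\bibitem{EP}
P. Erd\H{o}s and G. Purdy, \textit{Some extremal problems in geometry, III}, Proc. 6th Southeastern Conference on Combinatorics, Graph Theory and Computing (1975), 291--308.

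\bibitem{F}
Z. F\"uredi, \textit{The maximum number of unit distances in a convex $n$-gon}, J. Combin. Theory Ser. A \textbf{55} (1990), 316--320.

\bibitem{PP}
J. Pach and R. Pinchasi, \textit{How many unit equilateral triangles can be generated by $n$ points in convex position?}, Amer. Math. Monthly \textbf{110} (2003), 400--406.

\bibitem{ST}
M. Skomra and S. Thomass\'e, \textit{Convexly independent subsets of Minkowski sums of convex polygons}, Discrete Math. \textbf{344} (2021), 112472.

\bibitem{T}
H. R. Tiwary, \textit{On the largest convex subsets in Minkowski sums}, Inform. Process. Lett. \textbf{114} (2014), 405--407.

\end{thebibliography}

\end{document}
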